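\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Tight Bounds on Oscillations and Jumps\\ in the Speed of Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

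\begin{abstract}
The speed of a class of graphs is the number of its members with vertex set $[n]$. Balogh, Bollob\'as, and Weinreich showed in 2001 that the speed of a hereditary class can oscillate between $n^{cn}$ and roughly $2^{n^{2-1/c}}$. They conjectured that the lower end of any such oscillation limits the upper end.

We prove this conjecture with the optimal exponent for every real $c\geq 1$: a hereditary class whose speed is at most $n^{(c+o(1))n}$ for infinitely many $n$ has speed at most $2^{n^{2-1/c+o(1)}}$ for all $n$.

We also establish the jump from exponential to factorial speed for hereditary classes of ordered structures of every arity $k$. The speed of such a class is either $2^{O(n)}$ or at least $\sum_j\binom{n-(k-2)j}{2j}j!$ for every $n$, and this bound is attained. To our knowledge, the jump was previously known only for $k=2$. Both results rest on replacing a hereditary class by a monotone class of ordered structures with exactly the same speed.
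\end{abstract}

\section{Introduction}

Let $\Xc$ be a class of graphs, and let $\Xc_n$ consist of its members with vertex set $[n]$. The \emph{speed} of $\Xc$ is the sequence $|\Xc_n|$. The class is \emph{hereditary} if it contains the induced subgraphs of its members, and \emph{monotone} if it contains all their subgraphs.

The speeds of hereditary classes are well understood at both ends of the scale. The slow ones fall into a discrete list of growth types \cite{BBW00}. The fast ones have the form $2^{(1-1/r+o(1))n^2/2}$ for an integer $r\geq2$ \cite{Ale93,BT95}, unless the class contains all graphs. Between $n^{(1+o(1))n}$ and $2^{o(n^2)}$ lies the \emph{penultimate range}, where no such list is possible. Indeed, Balogh, Bollob\'as, and Weinreich \cite{BBW01} constructed, for any $c>1$ and $\varepsilon>1/c$, a monotone class whose speed is $n^{(c+o(1))n}$ infinitely often and at least $2^{n^{2-\varepsilon}}$ infinitely often. In their examples the upper exponent approaches $2$ only as $c$ tends to infinity. They conjectured that this is unavoidable.

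\begin{conjecture}[\cite{BBW01}]\label{conj:bbw}
For every $c>1$ there is $\varepsilon>0$ such that any hereditary class with $|\Xc_n|\geq2^{n^{2-\varepsilon}}$ for infinitely many $n$ satisfies $|\Xc_n|\geq n^{(c-o(1))n}$ for all $n$.
\end{conjecture}

For monotone classes this follows from a Tur\'an-type theorem of F\"uredi \cite{Fur91}. For hereditary classes, Alon, Balogh, Bollob\'as, and Morris \cite{ABBM11} proved that speed $2^{o(n^2)}$ implies speed at most $2^{n^{2-\varepsilon}}$; see also \cite{Alon22}. However, their $\varepsilon$ depends on the size of a bipartite pattern missing from the class, and this size cannot be bounded in terms of $c$. Laskowski and Terry \cite{LT22} extended the oscillating examples to higher arity. Recent structural results for hereditary classes, such as \cite{SZZ26}, concern \emph{small} classes, whose speed is at most $n!\,2^{O(n)}$ at every order.

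A similar divide between monotone and hereditary classes appears when the vertices are linearly ordered. Marcus and Tardos \cite{MT04}, completing an approach of Klazar \cite{Kla00}, proved the Stanley--Wilf conjecture: every proper permutation class grows at most exponentially. Balogh, Bollob\'as, and Morris \cite{BBM06a} obtained a jump from exponential to factorial speed for monotone classes of ordered graphs, and for ordered hypergraphs under a strong monotonicity assumption; see also \cite{KM07}. They conjectured that heredity is enough. Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e, and Toru\'nczyk \cite{BGO24} confirmed this for ordered graphs and other binary structures, using twin-width. As far as we know, the following has remained open.

\begin{question}\label{q:jump}
For $k\geq3$, must a hereditary class of ordered $k$-uniform hypergraphs, or of ordered structures of arity $k$, have either at most exponential or at least factorial speed?
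\end{question}

The preceding jump, from polynomial to exponential speed, is known in every arity by work of Oudrar and Pouzet \cite{OP}. The least superpolynomial speed was determined for ordered graphs in \cite{BBM06b}, and for ordered $3$-uniform hypergraphs with $n\geq23$ by Han\v{c}l and Klazar \cite{HK20}.

\subsection{Our contribution}

Our first main result proves Conjecture~\ref{conj:bbw} with $\varepsilon=1/c$.

\begin{restatable}{theorem}{oscillation}\label{th:osc}
Let $c\geq1$ be real, and let $\Xc$ be a hereditary class of graphs. If $|\Xc_n|\leq n^{(c+o(1))n}$ for infinitely many $n$, then $|\Xc_n|\leq2^{n^{2-1/c+o(1)}}$ for all $n$.
\end{restatable}

The construction of \cite{BBW01}, which we recall in Proposition~\ref{prop:lower}, shows that the exponent $2-1/c$ is best possible for every $c$. Even for monotone classes, F\"uredi's theorem gives only $2-1/(\lfloor c\rfloor+1)$.

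Our second main result answers Question~\ref{q:jump} with the exact bound. It also gives the exact bound for the preceding jump. For $k\geq2$, put
\[
p_k(n)=\sum_{j=0}^{\lfloor n/k\rfloor}\binom{n-(k-1)j}{j}
\qquad\text{and}\qquad
s_k(n)=\sum_{j=0}^{\lfloor n/k\rfloor}\binom{n-(k-2)j}{2j}\,j!\,.
\]
Note that $p_k$ grows exponentially and that $s_k(n)\geq\lfloor n/k\rfloor!$.

\begin{restatable}{theorem}{jumps}\label{th:jump}
Let $k\geq2$, and let $\Xc$ be a hereditary class of ordered structures over a finite relational signature with arities at most $k$.
\begin{enumerate}[(i)]
\item Either $|\Xc_n|\leq n^{O(1)}$, or $|\Xc_n|\geq p_k(n)$ for every $n$.
\item Either $|\Xc_n|\leq2^{O(n)}$, or $|\Xc_n|\geq s_k(n)$ for every $n$.
\end{enumerate}
Both $p_k$ and $s_k$ are speeds of hereditary classes of ordered $k$-uniform hypergraphs.
\end{restatable}

For $k=2$, part (ii) is the enumerative result of \cite{BGO24}, of which we obtain a short proof. The common source of the two theorems is the following principle.

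\begin{restatable}{theorem}{transfer}\label{th:transfer}
For every hereditary class $\Xc$ of ordered structures there is a monotone class $\Mc$ of ordered structures, over the same signature, with $|\Mc_n|=|\Xc_n|$ for every $n$.
\end{restatable}

\subsection{Proof outline and techniques}

\paragraph{Speed and density.}
We adapt a density bound from the treatment of monotone classes by Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii \cite{BDSZZ23}. They use the fact that, in a monotone class, the speed and the density of subgraphs control each other. A member with $e$ edges has $2^e$ spanning subgraphs, so the speed bounds the density at every order. Conversely, they find a suitable tree in a dense member and use it to produce many labeled graphs, which shows that small monotone classes have bounded degeneracy. Our aim is to relate speed and density in a hereditary class, where edges cannot be deleted.

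\paragraph{Free sets.}
Reveal the adjacencies of a graph one at a time, in a fixed order. Informally, a set $Z$ of pairs is \emph{free} if the values on $Z$ can be chosen arbitrarily as they come up, while the other values are filled in so that the result lies in $\Xc_n$. These are the order-shattered sets of Anstee, R\'onyai, and Sali \cite{ARS02}, described through a game as in the work of Felszeghy, R\'ath, and R\'onyai \cite{FRR06}. It is known from those papers that there are exactly $|\Xc_n|$ free sets. Ordinary shattering has been applied to speeds before \cite{ABBM11}. What we add is that free sets are also preserved under vertex deletion, so that they form a monotone class. This gives Theorem~\ref{th:transfer}, and Theorem~\ref{th:jump} then follows from the Marcus--Tardos theorem.

\paragraph{The optimal exponent.}
Forgetting the order in Theorem~\ref{th:transfer} may multiply the speed by $n!$. This is harmless for Conjecture~\ref{conj:bbw}, but it replaces $c$ by $c+1$. To avoid the loss we proceed in three steps.
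\begin{enumerate}
\item If the speed is large at some order $n$, there is a dense free graph $Z$. The speed at smaller orders prevents the edges of $Z$ from concentrating on small sets.
\item In $Z$ we find a tree $T$ with at least $c$ edges per inner vertex, and large sets of candidates for its leaves, such that every choice of leaves extends to many disjoint copies of $T$. The balanced trees used here are inspired by Bukh and Conlon \cite{BC18}.
\item By cutting and recombining these copies, we show that $m^{(c-o(1))m}$ different graphs are free for a single order on the pairs of an $m$-element set.
\end{enumerate}

\subsection{Discussion}

The last step uses that $\Xc$ is closed under relabeling, which leaves the ordered case open.

\begin{question}
Does Theorem~\ref{th:osc} hold, with the same exponent, for hereditary classes of ordered graphs?
\end{question}

By Theorem~\ref{th:transfer}, it suffices to answer this for monotone classes. We also note that Theorem~\ref{th:transfer} is a statement about counting. The members of $\Mc$ need not belong to $\Xc$, and we do not transfer labeling schemes or other representations from one class to the other.

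\subsection{Organization}

Section~\ref{sec:defs} fixes notation and lists the results we quote. Sections~\ref{sec:free} and~\ref{sec:jump} prove Theorems~\ref{th:transfer} and~\ref{th:jump}. Section~\ref{sec:ingredients} carries out the three steps above, and Section~\ref{sec:osc} deduces Theorem~\ref{th:osc} and shows that it is tight.

\section{Standard definitions and notation}\label{sec:defs}

We write $[n]=\{1,\dots,n\}$, and logarithms are in base $2$.

\paragraph{Graphs.}
Graphs are finite and simple, and classes of graphs are closed under isomorphism. A graph on $[n]$ is identified with its edge set, whose size is $e(G)$, and with the indicator vector of that set. A vertex of a tree is \emph{inner} if it is not a leaf.

\paragraph{Ordered structures.}
Fix a finite relational signature $\sigma$. An \emph{atom} on $[n]$ is a pair $(R,\bar v)$, where $R\in\sigma$ and $\bar v$ is a tuple over $[n]$ whose length is the arity of $R$. An \emph{ordered structure} on $[n]$ is a set of atoms. The substructure induced by $W\subseteq[n]$ keeps the atoms with all entries in $W$, and relabels $W$ by the increasing bijection onto $[|W|]$. A class is \emph{hereditary} if it is closed under induced substructures, and \emph{monotone} if it is also closed under deleting atoms. Again $\Xc_n$ is the set of members on $[n]$. Ordered $k$-uniform hypergraphs are structures with one symmetric $k$-ary relation on distinct elements.

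\paragraph{Quoted results.}
A $0$--$1$ matrix \emph{contains} a matrix $P$ if $P$ can be obtained from it by deleting rows and columns and changing ones to zeros. Otherwise it \emph{avoids} $P$.

\begin{theorem}[\cite{MT04,Kla00}]\label{th:MT}
For every permutation matrix $P$ there is $C$ such that at most $C^n$ of the $n\times n$ $0$--$1$ matrices avoid $P$, and each of them has at most $Cn$ ones.
\end{theorem}

\begin{theorem}[\cite{Erd64}]\label{th:box}
For all $\rho,r\geq2$ there is $\delta>0$ with the following property. If $D$ is large and $U_1,\dots,U_\rho$ have size $D$, then every subset of $U_1\times\dots\times U_\rho$ of density at least $D^{-\delta}$ contains a product $Q_1\times\dots\times Q_\rho$ of sets of size $r$.
\end{theorem}

We also use the sunflower lemma \cite{ER60}: among more than $a!\,L^a$ distinct sets of size $a$, there are $L$ whose pairwise intersections are all equal. Finally, by the bipartite Ramsey theorem, every sufficiently large square $0$--$1$ matrix has a constant submatrix of any prescribed size.

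\section{Every hereditary class has the speed of a monotone one}\label{sec:free}

\begin{definition}[free set]
Let $E$ be a finite linearly ordered set, let $\Ac\subseteq\{0,1\}^E$, and let $Z\subseteq E$. Two players assign values in $\{0,1\}$ to the elements of $E$ in increasing order, each seeing all earlier values. \emph{Chooser} assigns the elements of $Z$, and \emph{Builder} assigns the others. The set $Z$ is \emph{free} for $\Ac$ if Builder can ensure that the resulting vector belongs to $\Ac$.
\end{definition}

The first part of the next lemma is from \cite{ARS02,FRR06}. We include its short proof.

\begin{lemma}\label{lem:free}
Let $\Ac\subseteq\{0,1\}^E$.
\begin{enumerate}[(i)]
\item Exactly $|\Ac|$ subsets of $E$ are free for $\Ac$.
\item If $Z$ is free for $\Ac$, then $2^{|Z|}\leq|\Ac|$.
\item Let $Z$ be free for $\Ac$, let $E'\subseteq E$ carry the induced order, and let $Z'\subseteq Z\cap E'$. Then $Z'$ is free for any family that contains the restrictions to $E'$ of all members of $\Ac$.
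\end{enumerate}
\end{lemma}

\begin{proof}
We prove $(i)$ by induction on $|E|$; the case $E=\emptyset$ is immediate. Let $x$ be the least element of $E$. For $\beta\in\{0,1\}$, let $\Ac^\beta$ consist of the restrictions to $E\setminus\{x\}$ of the members of $\Ac$ with value $\beta$ at $x$. Let $\Fc^\beta$ be the family of sets free for $\Ac^\beta$. For $Z\subseteq E\setminus\{x\}$, the set $Z$ is free for $\Ac$ exactly when $Z\in\Fc^0\cup\Fc^1$, and $Z\cup\{x\}$ is free for $\Ac$ exactly when $Z\in\Fc^0\cap\Fc^1$. The number of free sets is therefore $|\Fc^0|+|\Fc^1|=|\Ac^0|+|\Ac^1|=|\Ac|$.

For $(ii)$, Chooser's $2^{|Z|}$ possible sequences of values lead to distinct members of $\Ac$.

For $(iii)$, Builder simulates the game on $E$ with a winning strategy. In the simulation he copies Chooser's moves on $Z'$ and lets Chooser play $0$ on $Z\setminus Z'$. In the game on $E'$ he plays the simulated values.
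\end{proof}

\transfer*

\begin{proof}
Order the atoms on $[n]$ first by their relation symbols and then lexicographically by their tuples. Let $\Mc_n$ be the family of sets of atoms that are free for $\Xc_n$. By Lemma~\ref{lem:free}$(i)$, we have $|\Mc_n|=|\Xc_n|$.

For $W\subseteq[n]$, the increasing bijection from $W$ to $[|W|]$ preserves the order of atoms. Since $\Xc$ is hereditary, it carries the restriction to $W$ of any member of $\Xc_n$ to a member of $\Xc_{|W|}$. By Lemma~\ref{lem:free}$(iii)$, the class $\Mc$ is closed under induced substructures and under deleting atoms.
\end{proof}

For graphs we take $E$ to be the set of pairs in $[n]$, so that free sets are themselves graphs. Parts $(ii)$ and $(iii)$ of Lemma~\ref{lem:free} give the hereditary counterpart of the density bound behind \cite[Proposition~1.3]{BDSZZ23}.

\begin{corollary}\label{cor:sparse}
Let $\Xc$ be a hereditary class of graphs, and let $Z$ be free for $\Xc_n$ under any order of the pairs. Then every set of $w$ vertices spans at most $\log|\Xc_w|$ edges of $Z$.
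\end{corollary}

\section{Ordered structures jump from exponential to factorial speed}\label{sec:jump}

\jumps*

\begin{proof}
By Theorem~\ref{th:transfer}, we may assume that $\Xc$ is monotone. We begin with $(ii)$. For $Z\in\Xc_n$, a symbol $R\in\sigma$, and distinct positions $s,t$ of $R$, define an $n\times n$ matrix $M_{R,s,t}(Z)$. Its entry $(x,y)$ is $1$ if $x<y$ and $Z$ has an atom $(R,\bar v)$ with $v_s=x$ and $v_t=y$.

\medskip\noindent\emph{Case 1: for every $(R,s,t)$, some permutation matrix is avoided by all the matrices $M_{R,s,t}(Z)$ with $Z\in\Xc$.}
Let $\Gamma(Z)$ be the graph joining two vertices when they occur in a common atom of $Z$. Its edges are the ones of the finitely many matrices $M_{R,s,t}(Z)$. By Theorem~\ref{th:MT}, there are $2^{O(n)}$ possibilities for $\Gamma(Z)$.

The same theorem, applied to principal submatrices, shows that any $w$ vertices span $O(w)$ edges of $\Gamma(Z)$. Hence $\Gamma(Z)$ is $d$-degenerate for a constant $d$, and has at most $2^dn$ nonempty cliques. The entries of an atom of $Z$ form a clique, and each clique is the set of entries of at most $|\sigma|k^k$ atoms. Thus $\Gamma(Z)$ leaves $2^{O(n)}$ possibilities for $Z$, and $|\Xc_n|\leq2^{O(n)}$.

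\medskip\noindent\emph{Case 2: for some $(R,s,t)$, every permutation matrix is contained in some $M_{R,s,t}(Z)$ with $Z\in\Xc$.}
Fix $n$, an integer $1\leq j\leq n/k$, and a permutation $\pi$ of $[j]$. Extend the matrix of $\pi$ to a permutation matrix with at least $n$ additional rows before, between, and after the original rows, and likewise for the columns. Then add a new last row and a new first column, with a $1$ where they meet.

Consider an occurrence of this matrix in some $M_{R,s,t}(Z)$. The last added $1$ lies above the diagonal, so all the row indices of the occurrence precede all its column indices. We obtain vertices
\[
x_1<\dots<x_j<y_1<\dots<y_j
\]
and $j$ atoms of $Z$ with symbol $R$, the $i$th of which has $x_i$ in position $s$ and $y_{\pi(i)}$ in position $t$. Each of the $2j+1$ gaps determined by these vertices contains at least $n$ vertices.

Suppose that the $j$ atoms use $u$ vertices in total, so that $u\leq kj\leq n$. Write $n-u$ as an ordered sum of $2j+1$ nonnegative integers, and keep the corresponding number of unused vertices in each gap. Delete the remaining unused vertices and all other atoms. By monotonicity, the result belongs to $\Xc_n$.

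The result determines $j$, as its number of atoms. Positions $s$ and $t$ of these atoms then determine the vertices $x_i,y_i$ and the permutation $\pi$. Finally, counting the vertices in each gap that occur in no atom recovers the ordered sum. Thus each $\pi$ contributes
\[
\binom{n-u+2j}{2j}\geq\binom{n-(k-2)j}{2j}
\]
structures, and all these structures are distinct. Adding the structure with no atoms gives $|\Xc_n|\geq s_k(n)$. This proves $(ii)$.

\medskip
For $(i)$, if every member of $\Xc$ has at most $B$ atoms, then $|\Xc_n|\leq(1+|\sigma|n^k)^B$. Otherwise there are a symbol $R$ and a position $s$ in which the $R$-atoms of members of $\Xc$ take arbitrarily many values. For $1\leq j\leq n/k$, we can therefore find $j$ such atoms in one member, with entries $x_1<\dots<x_j$ in position $s$ and at least $n$ vertices in each of the $j+1$ gaps. The argument of Case~2 now gives at least $\binom{n-(k-1)j}{j}$ members of $\Xc_n$ with exactly $j$ atoms. Summing over $j$, and including $j=0$, gives $|\Xc_n|\geq p_k(n)$.

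\medskip
It remains to exhibit the extremal classes. The ordered $k$-uniform hypergraphs whose edges are disjoint intervals form a hereditary class of speed $p_k(n)$. For $s_k$, take the hypergraphs with disjoint edges in which every edge consists of an interval of $k-1$ vertices and one further vertex, and all the intervals precede all the further vertices. This class is hereditary. Contracting the intervals shows that it has $\binom{n-(k-2)j}{2j}j!$ members on $[n]$ with $j$ edges.
\end{proof}

\section{Ingredients for the proof of the upper bound}\label{sec:ingredients}

Throughout this section, $\Xc$ is a hereditary class of graphs with arbitrarily large members. Put
\[
\alpha=\inf\{\beta\geq0:\ \log|\Xc_n|=O(n^\beta)\},
\]
and note that $\alpha\leq2$.

\subsection{Block orders and systems of trees}

Partition $[n]$ into consecutive intervals $V_1,\dots,V_q$, called \emph{parts}. The \emph{block order} sorts the pairs $u<v$ lexicographically by the index of the part of $u$, the index of the part of $v$, then $u$, and then $v$. For $i<j$, the pairs between $V_i$ and $V_j$ form an interval of this order, called a \emph{block}. Viewed as a matrix with rows $V_i$ and columns $V_j$, a block is played one row at a time. In particular, for a fixed vertex of either part, its pairs with the other part appear in increasing order.

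\begin{definition}[system]
Let $T$ be a tree with at least one inner vertex, and let $Z$ be a graph on $[n]$. For an injection $\iota:V(T)\to[q]$, an \emph{$\iota$-copy} of $T$ is a homomorphism $\varphi:T\to Z$ with $\varphi(t)\in V_{\iota(t)}$ for all $t$.

A \emph{$(T,r,L)$-system} in $Z$ consists of such an injection and of sets $Q_x\subseteq V_{\iota(x)}$ of size $r$, one for each leaf $x$, with the following property. Every tuple in $\prod_xQ_x$ is the tuple of leaf images of $L$ different $\iota$-copies that are pairwise disjoint on the inner vertices.
\end{definition}

For a nonempty connected set $S$ of inner vertices of $T$, let $T_S$ be the subtree formed by the edges that meet $S$. Its set of inner vertices is $S$.

\begin{lemma}\label{lem:tree}
For every real $c>1$ and integer $a\geq1$, there is a tree $T$ with $a$ inner vertices and at most $ca+1$ edges such that $e(T_S)\geq c|S|$ for every nonempty connected set $S$ of inner vertices.
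\end{lemma}

\begin{proof}
Take a path $t_0t_1\dots t_{a+1}$. For $1\leq i\leq a$, attach $\lfloor i(c-1)\rfloor-\lfloor(i-1)(c-1)\rfloor$ new leaves to $t_i$. The tree has $a+1+\lfloor a(c-1)\rfloor\leq ca+1$ edges. A connected set $S$ of inner vertices meets $|S|+1$ edges of the path and more than $(c-1)|S|-1$ of the new edges.
\end{proof}

\subsection{Finding a system in a free graph}

\begin{lemma}\label{lem:find}
Suppose that $\alpha>1$. Let $T$ be a tree with $a\geq1$ inner vertices and $b$ edges, where $a/b>2-\alpha$, and let $r,L\geq2$. For arbitrarily large $n$, there is a block order under which some graph that is free for $\Xc_n$ contains a $(T_S,r,L)$-system, for some nonempty connected set $S$ of inner vertices.
\end{lemma}

\begin{proof}
Put $\theta=a-b(2-\alpha)>0$ and $\varepsilon=1/(2b^2)$. Let $\gamma\in(0,1)$ be small in terms of $T$, $r$, and $\alpha$, and put $\eta=\gamma(\alpha-1)/4$. By the definition of $\alpha$, we have $\log|\Xc_w|=O(w^{\alpha+\eta})$, and there are arbitrarily large $n$ with $\log|\Xc_n|\geq n^{\alpha-\eta}$. Fix such an $n$. Implied constants below do not depend on $n$.

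Use a block order with $q=\lceil n^\gamma\rceil$ parts, each of size at most $w=\lceil n/q\rceil$. Put $z=\lceil n^{\alpha-2\eta}\rceil$ and $d=z/(2n)$. At most $n^{2z}<|\Xc_n|$ graphs on $[n]$ have fewer than $z$ edges. By Lemma~\ref{lem:free}, there is therefore a free graph $Z$ with exactly $z$ edges.

\medskip\noindent\emph{Spreading the neighborhoods.}
Let $B_j$ be the set of vertices with at least $\varepsilon d$ neighbors in $V_j$. Then $\sum_j|B_j|\leq2z/(\varepsilon d)=4n/\varepsilon$, so the sets $B_j$ can be split into $O(q)$ pieces in total, each of size at most $w$. Apply Corollary~\ref{cor:sparse} to the union of $V_j$ with each piece of $B_j$. The number of edges that join $B_j$ to $V_j$ for some $j$ is
\[
O(qw^{\alpha+\eta})=O(n^{\alpha+\eta}q^{1-\alpha})=O(n^{\alpha-3\eta})=o(z).
\]
After deleting them, at least $z/2=dn$ edges remain. Repeatedly deleting vertices of degree less than $d$ then leaves a nonempty graph $H\subseteq Z$ of minimum degree at least $d$. Each vertex of $H$ has fewer than $\varepsilon d$ neighbors in each part. Let $n'\leq n$ be the order of $H$.

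\medskip\noindent\emph{A random copy of $T$.}
Choose a homomorphism $\varphi:T\to H$ as follows. Map one vertex of $T$ to a vertex chosen with probability proportional to its degree. Then proceed outwards, mapping each new vertex to a uniformly random neighbor of the image of its parent. The probability of a given homomorphism $\varphi$ is
\begin{equation}\label{eq:prob}
\frac{1}{2e(H)}\prod_{t\in V(T)}\deg_H(\varphi(t))^{1-\deg_T(t)}\leq\frac{1}{n'd^{\,b}}.
\end{equation}
In particular, the distribution does not depend on the starting vertex. Call $\varphi$ \emph{spread} if it maps the vertices of $T$ to distinct parts. Each of the $b$ steps enters a previously used part with probability at most $b\varepsilon$. Hence $\varphi$ is spread with probability at least $1/2$.

A spread $\varphi$ determines an injection $\iota$ of $V(T)$ into $[q]$. Call $\varphi$ \emph{$S$-rich} if there are $L$ $\iota$-copies of $T_S$ in $H$ that agree with $\varphi$ on the leaves of $T_S$ and are pairwise disjoint on $S$. Call $\varphi$ \emph{poor} if it is spread but not $S$-rich for any $S$.

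Group the poor homomorphisms by the images of the $b-a+1$ leaves of $T$ and by the parts containing the images of the inner vertices. There are at most $(n')^{b-a+1}q^a$ groups. We claim that each has at most $a!\,L^a$ members. Otherwise, apply the sunflower lemma to the images of the set of inner vertices. As these vertices lie in prescribed distinct parts, we obtain $L$ members of the group that agree on a proper subset $K$ of the inner vertices and are pairwise disjoint on the other inner vertices. Let $S$ be a component of the forest induced by these other inner vertices. Every leaf of $T_S$ is a leaf of $T$ or lies in $K$. So the $L$ homomorphisms are $S$-rich, a contradiction.

By \eqref{eq:prob}, the probability that $\varphi$ is poor is at most
\[
a!\,L^aq^an^{b-a}d^{-b}=O(n^{-\theta+a\gamma+2b\eta})=o(1),
\]
provided that $\gamma$ is small enough.

\medskip\noindent\emph{Finding the sets of leaves.}
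There are $O(1)$ choices of $S$ and at most $q^{b+1}$ injections. We can thus fix $S$ and an injection $\iota:V(T_S)\to[q]$ such that the following event has probability $\Omega(q^{-b-1})$: the images of the leaves of $T_S$ under $\varphi$ are the leaf images of $L$ $\iota$-copies of $T_S$ that are pairwise disjoint on $S$. Fix a value of $\varphi|_S$ under which the conditional probability is at least as large.

Starting the random process inside $S$ shows that, given $\varphi|_S$, the images of the leaves of $T_S$ are independent. Each is uniform on a neighborhood of size at least $D=\lceil d\rceil$. By averaging, we can replace these neighborhoods by subsets of size exactly $D$ in whose product the event has density $\Omega(n^{-(b+1)\gamma})$. Since $D\geq n^{(\alpha-1)/2}/2$, Theorem~\ref{th:box} applies when $\gamma$ is small enough. It provides the sets $Q_x$ of a $(T_S,r,L)$-system.
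\end{proof}

\subsection{From a system to many graphs}

\begin{lemma}\label{lem:count}
Let $T$ be a tree with $a\geq1$ inner vertices and $\rho$ leaves, and let $g,r\geq1$. There is $L=L(T,g,r)$ with the following property. If a graph $Z$ is free for $\Xc_n$ under a block order and contains a $(T,r,L)$-system, then
\[
|\Xc_m|\geq(g!)^{a-1}\,r^{\rho g}\qquad\text{whenever}\quad ag+\rho r\leq m\leq n.
\]
\end{lemma}

\begin{proof}
Let $\iota$ and $(Q_x)$ form the system. Put $Y_x=Q_x$ for every leaf $x$, and let $Y_t$ be a new set of size $g$ for every inner vertex $t$. Let $Y$ be the disjoint union of these sets, and let $E^*$ consist of the pairs between $Y_s$ and $Y_t$ over all $st\in E(T)$.

A graph in $\Xc_n$ and an injection $Y\to[n]$ give a vector in $\{0,1\}^{E^*}$, by recording adjacencies. Let $\Ac^*$ be the family of all such vectors. Since $\Xc$ is hereditary and closed under isomorphism, and $|Y|\leq m\leq n$, we have $|\Ac^*|\leq|\Xc_m|$.

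Distinct edges $st$ of $T$ correspond to distinct blocks, namely those between $V_{\iota(s)}$ and $V_{\iota(t)}$. Order $E^*$ so that the pairs belonging to each edge of $T$ are consecutive, and the edges of $T$ come in the order of their blocks. For an edge $tx$ with $x$ a leaf, take the vertices of $Y_t$ one at a time, and for each of them run through $Q_x$ in increasing order. For an edge between inner vertices, use any fixed order.

A \emph{design} is a subset of $E^*$ that consists of a perfect matching between $Y_s$ and $Y_t$ for every edge $st$ between inner vertices, and of the graph of a function $Y_t\to Q_x$ for every edge $tx$ with $x$ a leaf. There are $(g!)^{a-1}r^{\rho g}$ designs. By Lemma~\ref{lem:free}$(i)$, it suffices to show that every design is free for $\Ac^*$.

Fix a design $F$. It is the union of $g$ copies $F_1,\dots,F_g$ of $T$, which are disjoint on their inner vertices. Call the game for $F$ and $\Ac^*$ the \emph{small game}, and the game for $Z$ and $\Xc_n$ the \emph{large game}. We describe a strategy for Builder in the small game. Alongside it we simulate the large game, in which we take the role of Chooser against a fixed winning strategy. Our moves in the large game are $0$ unless specified.

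\medskip\noindent\emph{Pools.}
For each $i\in[g]$ we maintain a \emph{pool} $\Pc_i$ of maps $\varphi:V(T)\to[n]$. Each of them satisfies $\varphi(t)\in V_{\iota(t)}$ for all $t$, and sends the leaves to the corresponding leaves of $F_i$. We require the following.
\begin{enumerate}[(a)]
\item All maps in all pools are pairwise disjoint on the inner vertices.
\item If the block of $st\in E(T)$ has not been played, then $\varphi(s)\varphi(t)\in Z$ for every map $\varphi$ in every pool.
\item Choose any $\varphi_i\in\Pc_i$ for each $i$. Consider the injection $Y\to[n]$ that fixes the sets $Q_x$ and sends the copy of each inner vertex $t$ in $F_i$ to $\varphi_i(t)$. It maps every pair already played in the small game to a pair with the same value in the large game.
\end{enumerate}
If $L\geq ag\ell$, the system lets us choose initial pools of size $\ell$ greedily, since each vertex already used excludes at most one of the $L$ available copies.

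We process the edges of $T$ in the order of their blocks. For each edge we first play the large game to the end of its block, and then play its pairs in the small game. We show that the pools can be kept as large as we wish, provided that they were large enough beforehand. The required sizes depend only on the target size and on $g$ and $r$. Thus, for suitable $L$, all pools are nonempty at the end. We then complete the large game, obtaining a member of $\Xc_n$, and (c) shows that the outcome of the small game lies in $\Ac^*$.

\medskip\noindent\emph{An edge $tx$ with $x$ a leaf.}
Fix $i$, and let $y\in Q_x$ be the corresponding leaf of $F_i$. The \emph{trace} of $\varphi\in\Pc_i$ is the vector of values on the pairs between $\varphi(t)$ and $Q_x$. Its \emph{prefix} consists of the coordinates before $y$. By (b), we choose the value of $\varphi(t)y$, and the prefix is known when we do so. Among the maps of $\Pc_i$ with the same prefix, we choose $0$ and $1$ alternately.

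After the block has been played, the pigeonhole principle gives two subpools of $\Pc_i$, each of size at least $2^{-r}\lfloor2^{-r-1}|\Pc_i|\rfloor$, on each of which the trace is constant. The two traces have the same prefix and differ at $y$.

In the small game, consider the pairs between $Q_x$ and the copy of $t$ in $F_i$. Builder plays the common prefix and waits for Chooser's value at $y$. He keeps the subpool with that value and plays the rest of its trace. Doing this for every $i$ preserves (a)--(c).

\medskip\noindent\emph{An edge $st$ between inner vertices.}
Assume that $\iota(s)<\iota(t)$. For each $i$, let $M_i$ be the submatrix of the block with rows $\varphi(s)$ and columns $\varphi(t)$, for $\varphi\in\Pc_i$. By (a) and (b), we control one entry in every row of $M_i$, and these entries lie in distinct columns.

We claim that if $|\Pc_i|\geq N^2$, then we can force $M_i$ to have at least $N$ distinct rows. When our entry in a row comes up, consider the earlier rows of $M_i$ that agree with the current row so far. If they do not show both values in this column, we play a value that none of them shows, which creates a new row. Otherwise this column is the position of the first difference between two earlier rows. Until $N$ distinct rows have appeared, at most $\binom N2$ columns play this role, and each obstructs us only once. Since $N+\binom N2\leq N^2$, the claim follows. The strategies for different $i$ concern different rows, so we can follow all of them.

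Take $N=2^\ell$ with $\ell$ large. We select rows $u^i_1,\dots,u^i_\ell$ and columns $v^i_1,\dots,v^i_\ell$ of $M_i$ as follows. Start with $2^\ell$ distinct rows. At step $p$, let $v^i_p$ be a column on which the remaining rows are not constant. It splits them into two classes. Take $u^i_p$ from the smaller class, and continue with the larger one. The selected rows are distinct, as are the selected columns, and
\begin{equation}\label{eq:split}
M_i(u^i_p,v^i_p)\neq M_i(u^i_{p'},v^i_p)\qquad\text{whenever }p<p'.
\end{equation}
Apply the bipartite Ramsey theorem once for each ordered pair $i\neq j$ in $[g]$. If $\ell$ is large enough, we obtain index sets $I_i\subseteq[\ell]$ of any prescribed size $2\ell'$ such that, for all $i\neq j$, the block is constant on
\[
\{u^i_p:p\in I_i\}\times\{v^j_p:p\in I_j\}.
\]
In the small game, Builder plays this constant on the pair formed by the copy of $s$ in $F_i$ and the copy of $t$ in $F_j$. The remaining $g$ pairs belong to $F$. Let $\beta_i$ be Chooser's value on the pair in $F_i$.

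Split $I_i$ into $\ell'$ disjoint pairs $p<p'$. By \eqref{eq:split}, for each such pair there is $u\in\{u^i_p,u^i_{p'}\}$ with $M_i(u,v^i_p)=\beta_i$. Let $\varphi,\psi\in\Pc_i$ be the maps with $\varphi(s)=u$ and $\psi(t)=v^i_p$. Define a new map that equals $\varphi$ on the component of $T-st$ containing $s$, and equals $\psi$ on the other component. The $\ell'$ maps obtained in this way form the new pool $\Pc_i$.

The new maps use distinct rows and distinct columns, so (a) holds. Every edge of $T$ other than $st$ lies in one component of $T-st$, where each new map agrees with an old map of the same pool. Hence (b) and (c) continue to hold for these edges. For the edge $st$, property (c) holds by construction.
\end{proof}

\section{Tight bounds on oscillation}\label{sec:osc}

\subsection{Upper bound}

\oscillation*

\begin{proof}
If the orders of the members of $\Xc$ are bounded, there is nothing to prove. Otherwise define $\alpha$ as in Section~\ref{sec:ingredients}. We must show that $\alpha\leq2-1/c$, so suppose that $\alpha>2-1/c\geq1$. Choose $c'>c$ with $1/c'>2-\alpha$.

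Let $T$ be given by Lemma~\ref{lem:tree} for $c'$ and $a$, and let $b=e(T)$. We take $a$ so large that
\[
\frac ab\geq\frac{a}{c'a+1}>2-\alpha.
\]
Let $m$ be large, and put $r=\lceil m/\log m\rceil$. For each nonempty connected set $S$ of inner vertices, let $\rho_S$ be the number of leaves of $T_S$, and put $g_S=\lfloor(m-\rho_Sr)/|S|\rfloor$. Let $L\geq2$ be at least all the numbers $L(T_S,g_S,r)$ of Lemma~\ref{lem:count}.

By Lemma~\ref{lem:find}, for some $n\geq m$ and some $S$, there is a graph that is free for $\Xc_n$ under a block order and contains a $(T_S,r,L)$-system. We have $g_S=(1-o(1))m/|S|$ and $|S|-1+\rho_S=e(T_S)$. Therefore Lemma~\ref{lem:count} gives
\begin{align*}
\log|\Xc_m|&\geq(|S|-1)\log(g_S!)+\rho_S\,g_S\log r\\
&=\left(\frac{e(T_S)}{|S|}-o(1)\right)m\log m
\;\geq\;(c'-o(1))\,m\log m.
\end{align*}
The set $S$ may depend on $m$, but it has only finitely many possible values, so the error term tends to $0$ as $m\to\infty$. The bound thus holds for all large $m$. Since $c'>c$, this contradicts the hypothesis.
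\end{proof}

Conjecture~\ref{conj:bbw} follows with $\varepsilon=1/c$. Indeed, if its conclusion fails, then Theorem~\ref{th:osc} applies with some $c_0\in[1,c)$. It gives $|\Xc_n|<2^{n^{2-1/c}}$ for all large $n$.

\subsection{Lower bound}

For completeness we give the matching construction, which is essentially that of \cite{BBW01}. Like the good graphs of \cite{BDSZZ23}, it uses random graphs whose small subgraphs are sparse.

\begin{proposition}\label{prop:lower}
For every real $c\geq1$, there is a monotone class $\Xc$ such that $|\Xc_n|\leq n^{(c+o(1))n}$ for infinitely many $n$, and $|\Xc_n|\geq2^{n^{2-1/c-o(1)}}$ for infinitely many $n$.
\end{proposition}

\begin{proof}
We choose integers $m_1<n_1<m_2<n_2<\cdots$. Let $\Xc$ consist of the graphs in which, for every $i$, each set of $m_i$ vertices spans at most $cm_i$ edges. This class is monotone. For $m=m_i$ and large $i$,
\[
|\Xc_m|\leq\sum_{j\leq cm}\binom{\binom m2}{j}\leq m^{(c+o(1))m}.
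\]

Suppose that $m_1,\dots,m_i$ have been chosen, and consider $G(n,p)$ with $p=n^{-1/c}/\log n$. For fixed $m$, the expected number of $m$-sets spanning more than $cm$ edges is at most
\[
n^m2^{m^2}p^{cm}=2^{m^2}(\log n)^{-cm}=o(1).
\]
So for some large $n=n_i$, there is an $n$-vertex graph with at least $pn^2/4$ edges that satisfies the conditions for $m_1,\dots,m_i$. Put $m_{i+1}=n_i+1$, so that all later conditions hold for this graph vacuously. All its spanning subgraphs belong to $\Xc$, and hence $\log|\Xc_n|\geq n^{2-1/c}/(4\log n)$.
\end{proof}

\end{document}
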